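# STATISTICS OF A PASSIVE SCALAR ADVECTED BY A LARGE-SCALE VELOCITY FIELD: THE WHOLE TAIL AT FINITE PECLET NUMBER

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steady one-point distribution of a randomly pumped passive scalar $\theta$ is studied in the Batchelor regime, for an incompressible flow in any dimension $d\ge2$ with an arbitrary finite correlation time. The tails of this distribution are usually taken to be exponential. We prove that at a finite Peclet number they are not, and we find the law that replaces the exponential one. At large $Pe$, $-\ln{\rm Prob}(\theta>x)\sim Pe^2J(x/Pe^2)$ uniformly over all $x\gg\ln Pe$. The function $J$ is expressed via a principal eigenvalue problem for the shape of a fluid element. In this range the exponential law holds if and only if $x\ll Pe^2$. For a rapid two-dimensional strain, the first correction to the exponential slope is calculated and is only logarithmically small. At any fixed diffusivity the far tail is $\exp(-{\rm const}\,x^2/\ln x)$ in two dimensions, with a constant independent of the flow, and is Gaussian in higher dimensions.

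## Introduction

A scalar stirred by a velocity that is smooth on the pumping scale is one of the few turbulent systems whose statistics can be calculated. Batchelor [1] and Kraichnan [2] treated a slow and a rapid strain. Chertkov, Falkovich, Kolokolov and Lebedev [3] considered a two-dimensional flow with an arbitrary correlation time. They concluded that the scalar distribution has a Gaussian core with a variance proportional to $\ln Pe$, and that its tails at finite $Pe$ are exponential. Shraiman and Siggia [4] obtained exponential tails for a delta-correlated strain.

Later work determined the slope. Bernard, Gawędzki and Kupiainen [5] related it, for a smeared scalar in a white flow, to a Schrödinger operator on $SL(d)/SO(d)$. Balkovsky and Fouxon [6] argued that, for any correlation time and $x\gg\ln Pe$,
$$-\ln{\rm Prob}(\theta>x)\sim ax,\qquad a=\sqrt{2\gamma/P_2}.\tag{0.1}$$
Here $P_2$ is the flux of $\theta^2$, and $\gamma$ is the decay rate of the probability that a fluid element stays unstretched. An exponential tail was also found in the presence of a mean shear [7]. The review [8] notes that the argument needs the time without stretching to be shorter than the diffusion time, so that the exponential interval grows with $Pe$. To our knowledge, the law outside this interval has not been found. The rigorous papers [9,10] treat nonlinear flows but concern the spectrum of the scalar.

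Here the whole tail is found for the model of [3], with proofs and in any dimension. In units where the diffusivity is $\kappa=Pe^{-2}$, the result is
$$-\ln{\rm Prob}(\theta>x)\sim\kappa^{-1}J(\kappa x),\qquad x\gg\ln Pe.\tag{0.2}$$
The ratio $J(z)/z$ increases strictly from $a$ to infinity. Thus (0.1) is the small-$z$ limit of (0.2) and fails for every $z>0$.

The mechanism is as follows. A large $\theta$ requires the cloud of diffusing backward trajectories to stay small for a long time. For times much shorter than $1/\kappa$ it is enough to suppress exponential stretching. On times of order $1/\kappa$ diffusion inflates the cloud, and does so faster when the cloud is elongated. The flow must then control the shape of the cloud, which is less probable. An exact equation for the volume of the cloud lets us use the volume as a clock and solve for the shape at each volume separately.

The expression of the scalar variance via the cloud tensor is taken from [3,6]. Describing a slow variable by a principal eigenvalue is an idea of large-deviation theory [11]. Our decoupling inequality is that of hypermixing processes [12], and the proof that $\gamma>0$ follows the spectral-gap idea of Kesten and Furstenberg [13].

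Section I states the theorem, and Sect. II makes it explicit for a rapid strain. Section III derives the theorem from two statements that are proved in Sect. IV. The Appendices contain the consequences of our assumptions on the flow and check the assumptions for the standard models.

## I. Formulation of the problem

### A. Variance of the scalar in a given flow

In the comoving frame the scalar obeys
$$\partial_t\theta+(\sigma(t){\bf r})\cdot\nabla\theta=\kappa\Delta\theta+\phi,\qquad{\rm tr}\,\sigma=0.\tag{1.1}$$
The source is centered, Gaussian and independent of $\sigma$, with
$$\langle\phi(t,{\bf r})\phi(t',{\bf r}')\rangle=\delta(t-t')\chi({\bf r}-{\bf r}'),\qquad\chi({\bf r})=\int\hat\chi({\bf k})e^{i{\bf k\cdot r}}d{\bf k}.$$
The spectrum $\hat\chi\ge0$ is bounded, continuous and integrable, with $\hat\chi(0)>0$, and $P_2=\chi(0)$. We take $0<\kappa\le1$; any other upper bound would do. From now on $\theta$ means the steady value $\theta(0,0)$. Constants $C,c>0$ may change from line to line and never depend on $\kappa$.

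Let $F_t\in SL(d,\mathbb R)$ solve $\dot F=-\sigma(-t)F$ with $F_0=I$, in the Stratonovich sense if $\sigma$ is white. Write $F_{t,t'}=F_tF_{t'}^{-1}$ and $F\cdot Z=FZF^T$. The backward diffusing trajectory from the origin is Gaussian, with covariance
$$\Sigma_t=2\kappa F_t\cdot M_t,\qquad M_t=\int_0^tF_{t'}^{-1}F_{t'}^{-T}dt'.$$
For a given flow, $\theta$ is therefore a centered Gaussian variable with variance
$$Q=\int_0^\infty V(\Sigma_t)\,dt,\qquad V(\Sigma)=\int\hat\chi({\bf k})e^{-{\bf k}\cdot\Sigma{\bf k}}d{\bf k}.\tag{1.2}$$
In particular, $\langle e^{u\theta}\rangle=\langle e^{u^2Q/2}\rangle$.

Split $\Sigma_t=y_tZ_t$ into a size and a *shape*, that is, a positive matrix with unit determinant. Then $y_t=2\kappa H_t$ with $H_t=(\det M_t)^{1/d}$. Differentiating $\ln\det M_t$ gives the clock equation
$$\dot y_t=2\kappa\,h(Z_t),\qquad h(Z)={\rm tr}\,Z^{-1}/d\ge1.\tag{1.3}$$
We shall also use
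$$\min_Z\int_0^th(F_{t'}\cdot Z)\,dt'=\min_Z{\rm tr}(Z^{-1}M_t)/d=H_t,\tag{1.4}$$
$$\Sigma_t=F_{t,i}\cdot\Big(\Sigma_i+2\kappa\int_i^tF_{t',i}^{-1}F_{t',i}^{-T}dt'\Big),\qquad t\ge i.\tag{1.5}$$

Let ${\rm dist}(\Sigma,\Sigma')$ be the least $r$ such that $e^{-r}\Sigma\le\Sigma'\le e^r\Sigma$, and put $|Z|={\rm dist}(Z,I)$. The action of $F$ preserves this distance. The function $V$ decreases with $\Sigma$, and
$$V(yZ)\le\min(P_2,Cy^{-d/2}),\qquad|V(\Sigma)-V(\Sigma')|\le P_2\,{\rm dist}(\Sigma,\Sigma'),$$
$$h(Z')\le e^{{\rm dist}(Z,Z')}h(Z),\qquad|Z|\le(d-1)\ln(d\,h(Z)).\tag{1.6}$$

### B. Statistics of the velocity

We make three assumptions.

**(A0) Markov driving.** There is a stationary Markov chain $\xi_n$ with invariant law $\mu$. Given the history up to time $n$, the law of $\xi_{n+1}$ and of the continuous path $(F_{t,n})_{n\le t\le n+1}$ depends only on $\xi_n$, in the same way for all $n$.

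**(A1) Finite correlation time.** For each $q\in(2,\infty)$, some power of the transition operator of $\xi$ is a contraction from $L^{q/(q-1)}(\mu)$ to $L^q(\mu)$.

**(A2) Nondegeneracy.** The state space is a union of increasing sets $\Omega_R$, $R\ge1$, with $\mu(\Omega_1)>0$. For each $\varepsilon>0$ there is an open neighborhood $N_\varepsilon$ of $I$ in $SL(d,\mathbb R)$ with the following property. For every nonempty open $O\subset N_\varepsilon$ and every $R$ there is $c>0$ such that
$${\rm Prob}_\xi\Big(F_1\in O,\ \sup_{t\le1}\|F_t-I\|\le\varepsilon,\ \xi_1\in B\Big)\ge c\,\mu(B),\qquad\xi\in\Omega_R,\ B\subset\Omega_R.$$

Isotropy, Gaussianity and time reversibility are not required. Appendix B checks (A0)–(A2) for the Gaussian model of [3] with any correlation time, for white strain and for renewing flows.

### C. The rate function

For $s\ge0$, $y>0$ and $g>0$ put
$$U_{s,y,g}(Z)=sV(yZ)-gh(Z),$$
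$${\cal E}(s,y,g)=\lim_{T\to\infty}\frac1T\ln\Big\langle\exp\int_0^TU_{s,y,g}(F_t\cdot I)\,dt\Big\rangle.\tag{1.7}$$
This growth rate, or principal eigenvalue, involves no diffusion. Section IV A shows that the limit exists and is finite. Define
$$\gamma=-\lim_{g\downarrow0}{\cal E}(0,y,g),\qquad b(s,y)=\inf\{g>0:\ {\cal E}(s,y,g)\le0\},$$
$$\Phi(s)=\frac12\int_0^\infty b(s,y)\,dy,\qquad J(z)=\sup_{u\ge0}\big[uz-\Phi(u^2/2)\big].\tag{1.8}$$
Finally, let
$$a=\sqrt{2\gamma/P_2},\qquad w(y)=\sup_Z\frac{V(yZ)}{h(Z)}.$$

**Theorem.** Assume (A0)–(A2) and $d\ge2$. Then $0<\gamma<\infty$, and the following statements hold.

**(a)** For every $\kappa$ and every real $u$, $\langle e^{u\theta}\rangle<\infty$. Moreover, $\kappa\ln\langle e^{u\theta}\rangle\to\Phi(u^2/2)$ as $\kappa\to0$.

**(b)** Let $\kappa\to0$ and $x/\ln(1/\kappa)\to\infty$, with no upper restriction on $x$. Then
$$-\ln{\rm Prob}(\theta>x)=(1+o(1))\,J(\kappa x)/\kappa.$$

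**(c)** The function $J$ is finite and convex, and $J(z)/z$ increases strictly from $a$ to $\infty$. Hence, in the range of (b), the exponential law (0.1) holds if and only if $\kappa x\to0$.

**(d)** If $d=2$, put $c_0=\pi\hat\chi(0)$. Then $J(z)\sim z^2/(2c_0\ln z)$ as $z\to\infty$, and
$$-\ln{\rm Prob}(\theta>x)\sim\frac{\kappa x^2}{2c_0\ln(\kappa x)}\qquad\text{as }\kappa x\to\infty,\tag{1.9}$$
uniformly in $\kappa$.

If $d\ge3$, put $w_*=\frac12\int_0^\infty w\,dy<\infty$. Then $J(z)\sim z^2/2w_*$ as $z\to\infty$, and $Q\le w_*/\kappa$. At fixed $\kappa$, $-\ln{\rm Prob}(\theta>x)\sim x^2/(2\,{\rm ess\,sup}\,Q)$ as $x\to\infty$.

## II. Limiting case of a rapid strain

Let $d=2$ and $\chi=P_2e^{-r^2/4}$. Let the strain be Gaussian, isotropic and delta-correlated, with Lyapunov exponent $D$. The eigenvalues of $F_t\cdot I$ are $e^{\pm\rho}$, where $\rho$ is the radial part of a Brownian motion on the hyperbolic plane. Its generator is $2D\Delta_H$, with $\Delta_H=\partial_\rho^2+\coth\rho\,\partial_\rho$. Also,
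$$h=\cosh\rho,\qquad V=P_2(1+2y\cosh\rho+y^2)^{-1/2}.$$
The potential $U$ tends to $-\infty$ at infinity. By the Feynman–Kac formula, ${\cal E}$ is the top eigenvalue of $2D\Delta_H+U$. Therefore
$$b(s,y)=\max\Big\{0,\ \sup_f\frac{\int_0^\infty(sVf^2-2Df'^2)\sinh\rho\,d\rho}{\int_0^\infty f^2\cosh\rho\,\sinh\rho\,d\rho}\Big\}.\tag{2.1}$$
The spectrum of $-\Delta_H$ starts at $1/4$. So $\gamma=D/2$ and $a=\sqrt{D/P_2}$, which is the slope found in [3].

Let us find how $J$ leaves the line $az$. Write $sP_2=\gamma(1+4k^2)$ with a small $k>0$. Then ${\cal E}=2D(1/4+k^2-\Lambda)$, where $\Lambda$ is the lowest eigenvalue of $-\Delta_H+W$ and
$$W=[s(P_2-V)+g\cosh\rho]/2D.$$
For small $\beta=\max(y,g)$ and $l=\ln(1/\beta)$ we have
$$c\,{\bf 1}_{\rho>l}\le W\le C\beta e^\rho.$$

The regular solution of $-\Delta_Hf=(1/4+p^2)f$ is the conical function $P_{-1/2+ip}(\cosh\rho)$. For small $p$ and large $\rho$ it satisfies $f\sqrt{\sinh\rho}\propto\sin(p\rho+O(p))$. Matching it to the decaying solution under the step at $\rho=l$ gives $pl=\pi+O(p)$, and so a lower bound on $\Lambda$. A Dirichlet condition at $\rho=(1-\varepsilon)l$ gives an upper bound, since $W\le C\beta^\varepsilon$ inside that disc. Together,
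$$\Lambda=\frac14+\frac{\pi^2+o(1)}{l^2}.$$

Since ${\cal E}$ is monotone in $y$ and $g$, for small $k$ it is positive when $\beta<e^{-(1+\varepsilon)\pi/k}$ and negative when $\beta>e^{-(1-\varepsilon)\pi/k}$. Integrating $b$ over $y$ gives $\Phi(s)=e^{-(2\pi+o(1))/k}$.

For $u^2=2s$ we have $u-a\sim2ak^2$. The supremum in (1.8) is thus reached at $k\sim2\pi/\ln(1/z)$, and
$$J(z)=az\Big[1+\frac{8\pi^2+o(1)}{\ln^2(1/z)}\Big],\qquad z\to0.\tag{2.2}$$
The exponential slope is approached only logarithmically.

## III. Probability distribution: exponential interval, crossover and far tail

The theorem follows from two statements proved in Sect. IV. Subsections A and B below use only the first of them.

**Lemma 1.** We have $0<\gamma<\infty$. For every $\delta>0$ there is $K$ such that, for all $T\ge0$, integers $n\ge0$ and $R\ge2$,
$${\rm Prob}\big(\|F_t^{\pm1}\|\le K\text{ for }t\le T\big)\ge K^{-1}e^{-(\gamma+\delta)T},\tag{3.1}$$
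$${\rm Prob}(H_n\le R)\le KR^Ke^{-(\gamma-\delta)n}.\tag{3.2}$$

Thus $\gamma$ is the no-stretching rate of [6].

**Proposition.** Let $S(y)\ge0$ be a nonincreasing function with finitely many values, and let $Q_S=\int_0^\infty S(y_t)V(\Sigma_t)\,dt$. Then
$$\lim_{\kappa\to0}\kappa\ln\langle e^{Q_S}\rangle=\frac12\int_0^\infty b(S(y),y)\,dy.\tag{3.3}$$

### A. Properties of the rate function

By Hölder's inequality, ${\cal E}$ is convex in $(s,g)$. It is nondecreasing in $s$ and nonincreasing in $y$. Since $h\ge1$, it satisfies ${\cal E}(s,y,g+g')\le{\cal E}(s,y,g)-g'$. So ${\cal E}>0$ for $0<g<b$ and ${\cal E}<0$ for $g>b$.

It follows that $b$ is convex in $s$ and nonincreasing in $y$, and that
$$0\le b(s+s',y)-b(s,y)\le s'w(y)\le s'P_2.\tag{3.4}$$

Let $v(y)=\sup_ZV(yZ)\le Cy^{-d/2}$. For $y>0$ we have $v(y)<P_2$. Indeed, $\hat\chi$ is bounded, and the ellipsoid $y\,{\bf k}\cdot Z{\bf k}\le\varepsilon$ has a small volume that does not depend on $Z$.

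Since ${\cal E}(s,y,g)\le sv(y)-\gamma$,
$$b(s,y)=0\quad\text{if}\quad sv(y)\le\gamma.\tag{3.5}$$
Hence $\Phi$ is finite and convex, and vanishes for $s\le s_c=\gamma/P_2$. As $s\downarrow s_c$, the support of $b(s,\cdot)$ shrinks to zero, so (3.4) gives $\Phi(s)=o(s-s_c)$.

For $s>s_c$, restrict the average (1.7) to the event (3.1). This gives ${\cal E}>0$ for small $y$ and $g$, so $\Phi(s)>0$.

The convex function $\Phi(u^2/2)$ therefore vanishes exactly on $[0,a]$, has zero slope at $a$, is finite everywhere, and grows at least quadratically. For its Legendre transform these facts give
$$az<J(z)\le C(z+z^2)\quad(z>0),\qquad\lim_{z\to0}\frac{J(z)}z=a,\qquad\lim_{z\to\infty}\frac{J(z)}z=\infty.$$
If $J(z)/z$ were constant on an interval, convexity would make $J$ linear from the origin, with slope $a$. This is excluded, which proves the properties of $J$ in (c).

### B. Contribution of late times

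Let $L=\sup\{t:H_t\le e^{ct}\}$. For small $c$, (3.2) shows that $L$ has an exponential tail. This variable does not depend on $\kappa$.

For $t>L$ we have $y_t\ge2\kappa e^{ct}$. Also $V\le C/y$ for $y\ge1$. Thus, for any $Y\ge1$,
$$\int_{y_t\ge Y}V(\Sigma_t)\,dt\le\frac CY\big[L+1+\ln(Y/\kappa)\big].\tag{3.6}$$
The clock equation (1.3) gives
$$\int_{y_t<Y}V(\Sigma_t)\,dt\le\frac1{2\kappa}\int_0^Yw(y)\,dy.\tag{3.7}$$
Since $Y$ can be taken as large as we like, $Q$ has all exponential moments. Together with (3.3) for constant $S$, this proves (a).

For lower bounds on the tail we use the conditional Gaussianity of $\theta$:
$${\rm Prob}(\theta>x)\ge{\rm Prob}(Q\ge Q_0)\exp[-(1+o(1))x^2/2Q_0],\qquad x^2/Q_0\to\infty.\tag{3.8}$$

### C. The exponential interval: $\kappa x\to0$

Take $0<u<a$ and $s=u^2/2$. Choose $p>1$ and $\delta$ with $psP_2<\gamma-\delta$. Let $T_Y$ be the time at which $y_t=Y$. By (3.2), $\langle e^{psP_2T_Y}\rangle\le C\kappa^{-C}$ for fixed $Y\ge2$.

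Now $Q$ is at most $P_2T_Y$ plus the right-hand side of (3.6). Hölder's inequality with $Y$ large gives $\langle e^{u\theta}\rangle\le C\kappa^{-C}$. Hence
$$-\ln{\rm Prob}(\theta>x)\ge ux-C\ln(1/\kappa)-C.$$

For the opposite bound take $T=x/(aP_2)$. On the event (3.1), $\|\Sigma_t\|\le2\kappa K^4T\to0$ for $t\le T$. So $Q\ge(1-o(1))P_2T$ there, and (3.8) gives
$$-\ln{\rm Prob}(\theta>x)\le(1+o(1))\Big[(\gamma+\delta)T+\frac{x^2}{2P_2T}\Big]=(1+o(1))(ax+\delta T).$$
Letting $u\uparrow a$ and $\delta\downarrow0$ proves (b) in this range.

### D. The crossover: $\kappa x\to z\in(0,\infty)$

Chebyshev's inequality and (a) give $\limsup\kappa\ln{\rm Prob}(\theta>x)\le-J(z)$.

For the lower bound we claim that, if $s>0$ and $q$ is a subgradient of $\Phi$ at $s$, then for every $\varepsilon>0$
$$\liminf_{\kappa\to0}\kappa\ln{\rm Prob}(|\kappa Q-q|<\varepsilon)\ge-[sq-\Phi(s)].\tag{3.9}$$
We have not shown that $\Phi$ is differentiable, so we tilt the small and large sizes separately.

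Choose $s_1>s>s_2>0$ at which $\Phi$ is differentiable. Split $Q=Q_1+Q_2$ and $\Phi=\Phi_1+\Phi_2$ into the contributions of $y<Y$ and $y\ge Y$. Both $\Phi_i$ are convex, so both are differentiable wherever their sum is.

By (3.4), the sum $\Phi_1'(s_1)+\Phi_2'(s_2)$ is continuous in $Y$. It equals $\Phi'(s_2)\le q$ at $Y=0$, and $\Phi'(s_1)\ge q$ for large $Y$. Fix $Y$ at which it equals $q$.

The Proposition gives $\kappa\ln\langle e^{s_1Q_1+s_2Q_2}\rangle\to\Phi_1(s_1)+\Phi_2(s_2)$, and the same at all nearby arguments. Under the measure tilted by $e^{s_1Q_1+s_2Q_2}$, Chebyshev's inequality then shows that $\kappa Q_i\to\Phi_i'(s_i)$ in probability. Undoing the tilt bounds the left-hand side of (3.9) from below by
$$-\sum_{i=1,2}[s_i\Phi_i'(s_i)-\Phi_i(s_i)].$$
As $s_1,s_2\to s$, this tends to $-[sq-\Phi(s)]$, which proves (3.9).

Now let $u>0$ attain the supremum in (1.8). Then $q=z/u$ is a subgradient of $\Phi$ at $s=u^2/2$, and
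$$sq-\Phi(s)+z^2/2q=uz-\Phi(u^2/2)=J(z).$$
So (3.8) and (3.9) give the matching lower bound.

### E. The far tail: $z=\kappa x\to\infty$

**Two dimensions.** As $y\to\infty$, $yV(yZ)\to c_0$ uniformly on bounded sets of shapes. Also $yV(yZ)\le C$ for all $Z$. Hence $yw(y)\to c_0$.

Take $Y$ equal to a large multiple of $s$ in (3.6) and (3.7). Uniformly in $\kappa$,
$$\ln\langle e^{sQ}\rangle\le(c_0+o(1))\frac{s\ln s}{2\kappa},\qquad s\to\infty.$$
Chebyshev's inequality with $u=z/(c_0\ln z)$ gives
$$-\kappa\ln{\rm Prob}(\theta>x)\ge(1-o(1))\frac{z^2}{2c_0\ln z}.$$

Conversely, put $Y=z^2/\ln^2z$ and require $\|F_t-I\|\le\varepsilon$ up to the time $Y/2\kappa$. By (S3) of Appendix A, this has probability at least $e^{-C_\varepsilon Y/\kappa}$. On this event $\Sigma_t\le(1+C\varepsilon)2\kappa tI$, so
$$\kappa Q\ge(1-C\varepsilon-o(1))\,c_0\ln z.$$
Since $Y=o(z^2/\ln z)$, (3.8) proves (1.9). Letting $\kappa\to0$ at a large fixed $z$ and using subsection D gives the asymptotics of $J$.

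**Higher dimensions.** Here $w$ is integrable, and (3.7) gives $Q\le w_*/\kappa$. A Gaussian mixture with bounded variance has the tail stated in (d).

To find $J$, steer the shape close to any given $Z$ and hold it there, using (S1) and (S3). This gives
$${\cal E}(s,y,g)\ge s[V(yZ)-\varepsilon]-g[h(Z)+\varepsilon]-C_{\varepsilon,Z}.$$
With (3.4), it follows that $b(s,y)/s\to w(y)$ as $s\to\infty$. Thus $\Phi(s)/s\to w_*$ and $J(z)\sim z^2/2w_*$.

The slopes of $\Phi$ tend to $w_*$. By (3.9), ${\rm Prob}(\kappa Q>w_*-\varepsilon)\ge e^{-C_\varepsilon/\kappa}$ for small $\kappa$. This bound, (3.8) and $Q\le w_*/\kappa$ prove (b) in the present range.

Every sequence $(\kappa,x)$ has a subsequence in one of the ranges C, D, E. The theorem is therefore proved.

### F. High moments

If $\kappa\to0$ and $n/\ln(1/\kappa)\to\infty$, then
$$\langle\theta^{2n}\rangle^{1/2n}\sim{\cal M}=\max_{x>0}\ x\,e^{-J(\kappa x)/2\kappa n}.\tag{3.10}$$

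Indeed, at a maximizer $x_*$ the number $2n/x_*$ is a subgradient of $J$ at $\kappa x_*$. Convexity and $J\le C(z+z^2)$ give
$$J(\kappa x_*)\le2\kappa n,\qquad x_*\ge c\min(n,\sqrt{n/\kappa})\gg\ln(1/\kappa).$$
The lower bound in (3.10) now follows from (b) at $x_*$.

For the upper bound, integrate $4nx^{2n-1}{\rm Prob}(\theta>x)$. The range $x<x_*/3$ contributes at most ${\cal M}^{2n}$. On the remaining range use (b) and
$$(1-\varepsilon)J(z)\ge J((1-2\varepsilon)z)+\varepsilon az.$$
This bounds the contribution by $Cn[{\cal M}/(1-2\varepsilon)]^{2n}$.

By (c), the growth $\langle\theta^{2n}\rangle^{1/2n}\sim2n/(ea)$ associated with an exponential tail holds in this range if and only if $n\ll Pe^2$.

## IV. Arbitrary correlation time

### A. Cycles of the shape

For $U=U_{s,y,g}$ put
$$\Gamma_n(U)=\sup_Z\int_0^nU(F_t\cdot Z)\,dt,\qquad\bar{\cal E}=\limsup_{n\to\infty}\frac1n\ln\langle e^{\Gamma_n(U)}\rangle.$$
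This rate is finite, by $U\le sP_2$ and (S3). The next lemma shows that it can be realized by flows that keep returning the shape to a fixed ball.

**Lemma 2.** For every $\delta>0$ there are $n$ and $K$ with the following property. For each shape with $|Z|\le2$ there is an event $B_Z$, taken from a finite list and determined by the flow on $[0,n]$, on which
$$\xi_n\in\Omega_1,\qquad|F_n\cdot Z|\le1,\qquad\|F_t^{\pm1}\|\le K\quad(t\le n).$$
For all $\xi\in\Omega_1$,
$$\Big\langle{\bf 1}_{B_Z}\exp\int_0^nU(F_t\cdot Z)\,dt\Big\rangle_\xi\ge e^{n(\bar{\cal E}-\delta)}.\tag{4.1}$$

*Proof.* Fix a small $\varepsilon$. Take a large $N$ with $\langle e^{\Gamma_N}\rangle\ge e^{N(\bar{\cal E}-\varepsilon)}$, and let $m=\lfloor\varepsilon N\rfloor$.

We discard two events. The first is $\Gamma_N<(\bar{\cal E}-1)N$. The second is that more than half of the integers in $[0,m)$, or in $[N-m,N)$, are $R$-bad in the sense of Appendix A. By (A.2), for $R$ large and independent of $N$, the discarded events contribute at most $3e^{(\bar{\cal E}-1)N}$ to the average.

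On the remaining event, a maximizer $Z$ in $\Gamma_N$ satisfies
$$\int_0^Nh(F_t\cdot Z)\,dt\le AN,\qquad A=(sP_2-\bar{\cal E}+1)/g.$$
The integral of $h$ thus exceeds $8A/\varepsilon$ on fewer than $m/4$ unit intervals. So there are good integers $i\in[0,m)$ and $j\in[N-m,N)$ at which $h\le8AR^2/\varepsilon$. By (1.6), $|F_i\cdot Z|$ and $|F_j\cdot Z|$ are at most some $r$ independent of $N$.

Fix a finite $\varepsilon$-net of the ball of radius $r$. For a point $Z'$ of the net define
$$X_{i,j,Z'}={\bf 1}\{\xi_i,\xi_j\in\Omega_R,\ |F_{j,i}\cdot Z'|\le r+\varepsilon\}\inf_{{\rm dist}(Z'',Z')\le\varepsilon}\exp\int_i^jU(F_{t,i}\cdot Z'')\,dt.$$
Take $Z'$ within $\varepsilon$ of $F_i\cdot Z$. The flow acts by isometries. By (1.6), replacing $F_i\cdot Z$ by $Z''$ therefore lowers the integral of $U$ by at most $C\varepsilon N$. The two end intervals contribute at most $2sP_2\varepsilon N$.

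On the retained event we thus have $e^{\Gamma_N}\le e^{C\varepsilon N}\sum X_{i,j,Z'}$, with $C$ independent of $\varepsilon$. The sum has $O(N^2)$ terms, so one of them satisfies
$$\langle X_{i,j,Z'}\rangle\ge e^{N(\bar{\cal E}-C\varepsilon)}.$$
Restricting it to paths bounded by a large constant keeps at least half of this average.

Now form a cycle from three pieces.

1. Use (S1) to bring the given shape within $\varepsilon$ of $Z'$. The resulting law of $\xi$ dominates a constant times $\mu$ on $\Omega_R$.
2. Run the selected piece of length $j-i$.
3. Use (S1) to bring the shape to the unit ball and $\xi$ to $\Omega_1$.

The durations, probabilities and integrals of $U$ in the first and third pieces are bounded independently of $N$. The cycle has length $N(1+O(\varepsilon))$. Taking $\varepsilon$ small and then $N$ large gives (4.1). ∎

Repeating the cycle shows that the lower limit in (1.7) is at least $\bar{\cal E}$. The upper limit is at most $\bar{\cal E}$ by definition. Hence ${\cal E}$ exists and equals $\bar{\cal E}$.

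### B. Flows that do not stretch: proof of Lemma 1

**Proof of (3.1).** Finiteness of ${\cal E}$ gives $0\le\gamma<\infty$. Apply Lemma 2 to $U=-gh$, with $g$ so small that ${\cal E}\ge-\gamma-\delta/2$. Since $U\le0$, the probability of $j$ successful cycles is at least $\mu(\Omega_1)e^{-jn(\gamma+\delta)}$. Throughout these cycles $F_t^{\pm1}$ stays bounded.

**Positivity of $\gamma$.** Take $d+1$ hyperplanes through the origin in general position. Surround them by open cones $N_i$ so thin that every direction lies in at most $d-1$ of the cones. Take also $d+1$ disjoint open double cones $C_i$.

Let $O_i$ be the set of $F$ such that $F^{-1}$ maps the complement of $N_i$ into $C_i$, the origin aside. This set is open and nonempty. For $F_i\in O_i$ and $f\in L^2(\mathbb R^d)$,
$$\sum_i\int_{C_i}|f\circ F_i|^2\ge\sum_i\int_{N_i^c}|f|^2\ge2\|f\|^2.$$
For any $f'$, put $\eta^2=\sum_i\|f\circ F_i-f'\|^2$. The triangle inequality gives $\sqrt2\|f\|\le\|f'\|+\eta\le\|f\|+2\eta$. Hence
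$$\sum_i\|f\circ F_i-f'\|^2\ge\|f\|^2/25.\tag{4.2}$$

On $L^2(\mu;L^2(\mathbb R^d))$ consider the operator ${\cal T}f(\xi)=\langle f(\xi_m)\circ F_m\rangle_\xi$. Take $m$ so large that (A1) holds with $q=4$ and (S1) applies to all the $O_i$. Choose $R$ with $\mu(\Omega_R^c)\le1/16$.

By (A1) and Hölder's inequality,
$$\|{\cal T}f\|\le\|f{\bf 1}_{\Omega_R}\|+\tfrac12\|f\|.$$
By (S1) and (4.2),
$$\|f\|^2-\|{\cal T}f\|^2=\big\langle\|f(\xi_m)\circ F_m-{\cal T}f(\xi_0)\|^2\big\rangle\ge c\|f{\bf 1}_{\Omega_R}\|^2.$$
Together these imply $\|{\cal T}\|<1$.

Test ${\cal T}^j$ on the indicators of the balls of radii $K$ and $1$ in $\mathbb R^d$. This gives ${\rm Prob}(\|F_{jm}\|\le K)\le C_K\|{\cal T}\|^j$. Comparison with (3.1) yields $\gamma\ge-m^{-1}\ln\|{\cal T}\|>0$.

**Proof of (3.2).** Fix $R_0$. For $r\ge1$ let
$$p_k={\rm Prob}(\xi_0,\xi_k\in\Omega_{R_0},\ |F_k\cdot I|\le r).$$
Restrict this event to bounded paths, keeping half of its probability. Follow it by the return (S2) to the unit ball. The result is a repeatable cycle of length $k'\ge k$ and probability at least $p_ke^{-Cr}$, along which $h$ is bounded by some $K'$.

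Repeating it gives, for every $g>0$,
$$-\gamma\ge{\cal E}(0,y,g)\ge\frac{\ln p_k-Cr}{k'}-gK'.$$
Letting $g\to0$, we obtain
$$p_k\le e^{Cr-\gamma k},\tag{4.3}$$
where $C$ depends only on $R_0$ and the law of the flow.

Suppose now that $H_n\le R$. By (1.4), some $Z$ has $\int_0^nh(F_t\cdot Z)\,dt\le R$. Choose $R_0$ large in (A.2). Outside an event of probability $Ce^{-\gamma n}$, there are $R_0$-good integers $i\le\varepsilon n$ and $j\in[(1-\varepsilon)n,n)$.

At these times $h\le R_0^2R$. Hence
$$|F_{j,i}\cdot I|\le|F_i\cdot Z|+|F_j\cdot Z|\le C\ln R.$$
Summing (4.3) over the at most $n^2$ pairs $(i,j)$ and taking $\varepsilon$ small proves (3.2). ∎

### C. Upper bound in the Proposition

Fix $\varepsilon>0$ and a partition $0<Y_0<\dots<Y_m=Y$. Let $S$ take the constant value $S_j$ on $[Y_j,Y_{j+1})$. Put
$$g_j=b(S_j,Y_j)+\varepsilon,\qquad U_j=U_{S_j,Y_j,g_j},$$
and let $\psi(y)=(1+\varepsilon)^dg_j$ on $[Y_j,Y_{j+1})$. By (1.3), the part of $Q_S$ with $y_t<Y$ is at most
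$$X+\frac1{2\kappa}\Big[S(0)P_2Y_0+\int_{Y_0}^Y\psi\,dy\Big],$$
$$X=\int_{Y_0\le y_t<Y}\big[S(y_t)V(\Sigma_t)-\psi(y_t)h(Z_t)\big]dt.\tag{4.4}$$
We show that $\langle e^X\rangle\le C\kappa^{-C}$.

Each $U_j$ has a negative growth rate. By convexity, so does $pU_j$ for some $p>1$. Take $\ell$ from (A.1) for this $p$. Then choose $n$ so large that, for all $j$,
$$\langle e^{p\Gamma_n(U_j)}\rangle^{1/p}\le e^{-S(0)P_2\ell}.\tag{4.5}$$

Cut the time axis into blocks of length $n$ separated by gaps of length $\ell$. Call a block *regular of type $j$* if, during it, $y_t$ stays in $[Y_j,Y_{j+1})$ and grows by a factor of at most $1+\varepsilon$. Since $y_t$ increases, the number of irregular blocks meeting the range of integration in (4.4) is bounded independently of $\kappa$.

Consider a regular block starting at time $i$. The matrix in parentheses in (1.5) is at least $\Sigma_i$, and its determinant is at most $(1+\varepsilon)^d\det\Sigma_i$. Therefore
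$$F_{t,i}\cdot\Sigma_i\le\Sigma_t\le(1+\varepsilon)^dF_{t,i}\cdot\Sigma_i.$$
It follows that
$$V(\Sigma_t)\le V(Y_jF_{t,i}\cdot Z_i),\qquad h(Z_t)\ge(1+\varepsilon)^{-d}h(F_{t,i}\cdot Z_i).$$
The block thus contributes to $X$ at most the time-shifted $\Gamma_n(U_j)$. This bound depends only on the flow within the block.

Everywhere else the integrand is at most $S(0)P_2$. Hence
$$X\le C+\sum_{\text{regular blocks}}\big[\Gamma_n(U_j)+S(0)P_2\ell\big].$$
All regular blocks lie before the time $Y/2\kappa$, and their types are nondecreasing. Their pattern is thus specified by a bounded number of integers of size at most $C/\kappa$. There are at most $C\kappa^{-C}$ patterns. For each fixed pattern, (A.1) and (4.5) bound the average of the exponential of the sum by one. This proves $\langle e^X\rangle\le C\kappa^{-C}$.

Let $\varepsilon$, $Y_0$ and the mesh tend to zero. The function $b(S(y),y)$ is bounded and monotone, so its Riemann sums converge. This gives the upper bound in (3.3) for the part of $Q_S$ with $y_t<Y$, for every $Y$.

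To include the late times, use Hölder's inequality with an exponent $p_1>1$ on the early part. For $Y$ large, (3.6) bounds the other factor by $C\kappa^{-C}$. Therefore
$$\limsup_{\kappa\to0}\kappa\ln\langle e^{Q_S}\rangle\le\frac1{2p_1}\int_0^\infty b(p_1S(y),y)\,dy.$$
By (3.4) and (3.5), we may let $p_1\downarrow1$.

### D. Lower bound in the Proposition

If $b(S(y),y)$ vanishes identically, it suffices to note that $Q_S\ge0$. Otherwise, take a partition $0=Y_0<\dots<Y_m$ such that $S=S_j$ on $[Y_{j-1},Y_j)$ and $b(S_j,Y_j)>0$. Choose $0<g_j<b(S_j,Y_j)$.

Each $U_j=U_{S_j,Y_j,g_j}$ has a positive growth rate. Lemma 2 therefore provides cycles for which the right-hand side of (4.1) exceeds one.

These cycles survive weak diffusion. Suppose that one starts at time $i$ with $\xi_i\in\Omega_1$, $|Z_i|\le2$ and $y_i\ge\kappa/\eta$. On the event $B_{Z_i}$, (1.5) gives
$$F_{t,i}\cdot\Sigma_i\le\Sigma_t\le(1+C\eta)F_{t,i}\cdot\Sigma_i.$$
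For a small fixed $\eta$, the cycle again ends with $|Z|\le2$. By (1.6), its actual weight
$${\bf 1}_{B_{Z_i}}\exp\int U_j(Z_t)\,dt$$
has conditional mean at least one.

Begin by holding $F_t$ close to $I$ for $\lceil1/\eta\rceil$ steps, ending with $\xi\in\Omega_1$. By (S3), this has a probability $c>0$ independent of $\kappa$. It leaves $|Z|\le2$ and $y\ge\kappa/\eta$.

Then run cycles, using type $j$ whenever the starting size lies in $[Y_{j-1},Y_j)$. Stop at the first failure, or when $y\ge Y_m$. The running product of the weights is a submartingale, and (1.3) bounds the number of cycles. The final product ${\cal W}$, set to zero after any failure, therefore has $\langle{\cal W}\rangle\ge c$.

While $y_t\in[Y_{j-1},Y_j)$, monotonicity of $V$ and (1.3) give
$$S(y_t)V(\Sigma_t)\ge U_j(Z_t)+g_j\dot y_t/2\kappa.$$
The initial segment, and the at most $m$ cycles that cross a partition point, have bounded durations and bounded integrands. Thus, when all cycles succeed,
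$$Q_S\ge\ln{\cal W}+\frac1{2\kappa}\sum_jg_j(Y_j-Y_{j-1})-C.$$
Exponentiate and average. Then let $g_j\uparrow b(S_j,Y_j)$, and refine the partition so that it exhausts the interval where $b(S(y),y)>0$. This gives the lower bound in (3.3). ∎

## Conclusion

The exponential tail of the Batchelor scalar is an intermediate asymptotics, valid for $\ln Pe\ll\theta\ll Pe^2$. In that interval the flow enters only through $\gamma$. At $\theta\sim Pe^2$ the tail depends on the full eigenvalue (1.7). Beyond that scale the leading asymptotics of $J$ does not depend on the statistics of the flow, and in two dimensions it depends on the source only through $\hat\chi(0)$.

The results have logarithmic accuracy and do not concern the core $\theta\lesssim\ln Pe$, for which see [3,6]. They use the linear velocity (1.1) on the scale of the diffusing cloud. That scale is comparable to the pumping scale in the crossover and exceeds it in the far tail. We make no claim for flows that are nonlinear on that scale.

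## Appendix A: Decoupling and steering

**Decoupling.** For every $p>1$ there is $\ell$ such that
$$\Big\langle\prod_if_i\Big\rangle\le\prod_i\langle f_i^p\rangle^{1/p}.\tag{A.1}$$
Here the $f_i\ge0$ are functionals of the flow on intervals with integer endpoints, separated by at least $\ell$.

To see this, write $p=q/(q-2)$. For a functional $f$ of the flow on $[0,n]$, Hölder's inequality shows that $\varphi\mapsto\langle f\varphi(\xi_n)\rangle_\xi$ maps $L^q$ to $L^{q/(q-1)}$ with norm at most $\langle f^p\rangle^{1/p}$. By (A1), each gap maps $L^{q/(q-1)}$ back to $L^q$ with norm one. Composing these maps gives (A.1).

**Good times.** Call an integer $i$ *$R$-good* if $\xi_i\in\Omega_R$ and $\|F_{t,i}^{\pm1}\|\le R$ for $i\le t\le i+1$. Otherwise call it *$R$-bad*. For every $K$ there is $R$ such that
$${\rm Prob}(\text{more than half of }m\text{ given consecutive integers are }R\text{-bad})\le e^{-Km}.\tag{A.2}$$
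Indeed, at least $m/(2\ell+2)$ of the bad integers then lie in one residue class modulo $\ell+1$. By (A.1) with $p=2$, the probability is at most $2^m\beta_R^{m/(4\ell+4)}$. Here $\beta_R$ is the probability that a given integer is bad, and $\beta_R\to0$ as $R\to\infty$.

**Steering.** Fix $R$. Say that a requirement on the flow during $[0,m]$ has *weight* $c$ if, for all $\xi\in\Omega_R$ and $B\subset\Omega_R$, it holds together with $\xi_m\in B$ and $\sup_{t\le m}\|F_t^{\pm1}\|\le2^m$ with probability at least $c\mu(B)$. Each step below uses (A2) with $\varepsilon\le1/2$.

**(S1)** Let $O\subset SL(d,\mathbb R)$ be nonempty and open. For all large $m$, depending only on $O$, the requirement $F_m\in O$ has positive weight. Given $r$ and $\varepsilon$, there are $m$ and $c$ such that ${\rm dist}(F_m\cdot Z,Z')\le\varepsilon$ has weight $c$ for all $|Z|,|Z'|\le r$.

The group is connected, so any element is a product of elements of $N_{1/2}$, and the product may be padded with identities. Apply (A2) to small neighborhoods of the factors. The second statement follows by a finite covering of the compact set of matrices $Z'^{1/2}Z^{-1/2}$.

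**(S2)** If $r\ge1$ and $|Z|\le r$, the requirement $|F_m\cdot Z|\le1$ with $m=\lceil Cr\rceil$ has weight $e^{-C'r}$. The constants do not depend on $r$.

For a small fixed $\eta$, the matrices $G=\exp[-\eta\ln Z/\max(|Z|,1)]$ lie in a compact subset of $N_{1/2}$. They satisfy $|G\cdot Z|\le\max(|Z|,1)-2\eta$. Every $G'$ in a fixed small neighborhood of $G$ then satisfies $|G'\cdot Z|\le\max(|Z|,1)-\eta$. A finite covering and (A2) give such a step with a uniform weight. Iterate it.

**(S3)** For every $\varepsilon>0$, the requirement $\sup_{t\le m}\|F_t-I\|\le\varepsilon$ has weight $e^{-C_\varepsilon m}$.

Take a small closed ball about $I$ whose inverses lie in $N_{\varepsilon/3}$. If $F_i$ is in this ball, require the next increment to be so close to $F_i^{-1}$ that $F_{i+1}$ is in the ball too. Finitely many open sets suffice for all $F_i$, so (A2) gives a uniform weight per step.

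## Appendix B: Velocity fields covered by the theorem

**Gaussian flow with a finite correlation time.** Let $\sigma=\sum_\alpha a_\alpha(t)A_\alpha$, where the $a_\alpha$ are independent stationary Ornstein–Uhlenbeck processes with arbitrary correlation times. Assume that the traceless matrices $A_\alpha$ generate $sl(d,\mathbb R)$ as a Lie algebra. This includes the model of [3], with or without vorticity.

Take $\xi_n=(a_\alpha(-n))_\alpha$, and let $\Omega_R$ be the closed ball of radius $R$. Condition (A1) is Nelson's hypercontractivity theorem [14].

By Chow's theorem [15], every point of some neighborhood of $I$ can be reached in unit time, with piecewise constant amplitudes, along a path staying within $\varepsilon/2$ of $I$. The path depends continuously on the amplitudes in $L^1$. So the amplitudes may be made continuous, with any prescribed end values, at the cost of an arbitrarily small error.

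The Ornstein–Uhlenbeck bridge has full support among continuous paths with given end values. It is a fixed centered bridge plus a continuous function of those values. The conditional probability of the open event $\{F_1\in O,\ \sup_{t\le1}\|F_t-I\|<\varepsilon\}$ is therefore positive and lower semicontinuous in $(\xi_0,\xi_1)$. Hence it is bounded below on $\Omega_R\times\Omega_R$. The transition density relative to $\mu$ is also bounded below there. This proves (A2).

**White flow.** Let the $a_\alpha$ be independent white noises. The chain $\xi$ is then trivial. Condition (A2) follows from Chow's theorem and the Stroock–Varadhan support theorem [15].

**Renewing flow.** Let $\sigma$ be constant on unit intervals, with independent identically distributed values. Assume that the support of their law contains a neighborhood of zero in $sl(d,\mathbb R)$. Again $\xi$ is trivial, and (A2) holds because the exponential map is a local diffeomorphism. No moment condition on $\sigma$ is needed.
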